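\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\title{Recovering stable super-Brownian motion from its range}
\author{Claude}
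\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that super-Brownian motion with branching index $\gamma\in(1,2]$, started from a point, is determined by its range if and only if $d\geq\frac{4\gamma}{\gamma-1}$. For quadratic branching, this shows that Croydon's reconstruction theorem, valid for $d\geq8$, holds in no lower dimension. Below the threshold, even the occupation measure puts no constraint on the metric of the genealogy: given this measure, the extinction time has a diffuse law with full support, and the tree of a cluster has full support in the Gromov--Hausdorff space. In particular, for $d\leq7$, the continuum random tree conditioned on its integrated super-Brownian excursion is close to any prescribed compact real tree with positive probability.
\end{abstract}

\section{Introduction and main results}

Fix $d\geq1$ and $\gamma\in(1,2]$. The $\gamma$-stable super-Brownian motion is the Markov process $X$, taking values in the set $M_f(\R^d)$ of finite measures, such that $\E_\mu[e^{-X_t(\varphi)}]=e^{-\mu(u_t)}$, where
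\begin{equation}
 \partial_tu=\tfrac12\Delta u-u^\gamma,\qquad u_0=\varphi\geq0 .
\end{equation}
It dies out at a finite time $\zeta$. Its \emph{occupation measure} and its \emph{range} are
\begin{equation}
 \I=\int_0^\infty X_t\,\dd t,\qquad \Rg=\supp\I .
\end{equation}
They record where the population has been, but not when.

Several results show that the sets visited by $X$ carry a great deal of information. Suppose that $\gamma=2$. For $d\geq2$ and fixed $t$, the measure $X_t$ is a Hausdorff measure on its support \cite{DP,LP}. For $d\geq4$, the measure $\I$ is a Hausdorff measure on $\Rg$ \cite{LG}. Croydon \cite{Cr} proved that for $d\geq8$ the set $\Rg$ determines the entire process $(X_t)_{t\geq0}$, together with its genealogical tree. His argument rests on the absence of double points in these dimensions \cite{DIP}: the range is then a homeomorphic copy of the tree, and the metric can be read along its arcs.

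This leaves open what happens for $d\leq7$. The presence of double points does not settle the matter. Indeed, Barlow and Perkins \cite{BP} showed that the genealogy is determined by the process $X$ when $d\geq5$, although distinct families do collide in dimension five \cite{BEP}. Apart from trivial cases, such as $d=1$ where $\Rg$ is an interval, we know of no earlier result on reconstruction from $\Rg$ or $\I$ when $d\leq7$, or when $\gamma<2$.

Our first theorem answers the question for all $d$ and $\gamma$.

\begin{theorem}\label{th:sbm}
Let $\gamma\in(1,2]$.
\begin{enumerate}[(a)]
\item If $d\geq\frac{4\gamma}{\gamma-1}$, then $(X_t)_{t\geq0}$ is $\Pb_{\delta_0}$-a.s.\ equal to a measurable function of $\Rg$.
\item If $d<\frac{4\gamma}{\gamma-1}$ and $\mu\in M_f(\R^d)\setminus\{0\}$, then $\Pb_\mu$-a.s.\ the conditional law of $\zeta$ given $\I$ has no atom and charges every non-empty open subset of $(0,\infty)$. In particular, $X$ is a function of neither $\Rg$ nor $\I$.
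\end{enumerate}
\end{theorem}

For a single cluster we can say more. Let $\T$ be the $\gamma$-stable tree with mass measure $m$, normalised by $m(\T)=1$, and let $W$ be a Brownian motion in $\R^d$ indexed by $\T$ and started from $0$. We again write $\I=W_\star m$ and $\Rg=W(\T)$. When $\gamma=2$, $\T$ is the continuum random tree, up to a scaling constant, and $\I$ is the integrated super-Brownian excursion (ISE) of Aldous \cite{Al}. Let $\Tb$ be the space of rooted compact real trees, with the Gromov--Hausdorff topology.

\begin{theorem}\label{th:ise}
Let $\gamma\in(1,2]$ and let $(\T,W)$ be as above.
\begin{enumerate}[(a)]
\item If $d\geq\frac{4\gamma}{\gamma-1}$, then $(\T,W)$ is a.s.\ determined by $\Rg$.
\item If $d<\frac{4\gamma}{\gamma-1}$, then a.s.\ the conditional law of $\T$ given $\I$ has support equal to $\Tb$, and the conditional law of the height of $\T$ has no atom.
\end{enumerate}
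\end{theorem}

\begin{remark}
The main contribution lies in the statements (b). For $\gamma=2$ the statements (a) are due to Croydon, and our proof for $\gamma<2$, which includes the critical dimension, follows his strategy.
\end{remark}

\begin{remark}
Super-Brownian limits arise in critical percolation above the upper critical dimension six; see \cite{BH} and the references there. Theorem~\ref{th:ise} separates dimension seven from the higher ones. For $d\geq8$ the limiting measure in $\R^d$ encodes the limiting tree, whereas for $d=7$ the tree is additional information.
\end{remark}

The method behind (b) comes from the work of Balan\c{c}a and Mytnik \cite{BM} on the multifractal spectrum of $X_t$. They freeze the tree and treat $W$ as a Gaussian process, prove that it is locally nondeterministic in the sense of Berman \cite{Be}, and apply Gaussian moment bounds on those parts of the tree where the mass is under control. We use this scheme to show that forcing two $m$-typical vertices to share their position leaves the law of $(\T,W)$ absolutely continuous. Such a coincidence closes a cycle in the range. Opening the cycle at another point gives a second tree with the same occupation measure, and the operation is reversible. Performing it on many short pieces of a branch multiplies the length of the branch by a prescribed factor, without changing $\I$.

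The elementary operation is a continuum version of the exchange of an edge in a spanning tree. It is related to the prune-and-regraft move of Evans and Winter \cite{EW} and to Werner's rewiring of loop soups \cite{We}. The second moment computation follows the classical construction of intersection local times \cite{GHR}.

Section~\ref{sec:prelim} recalls the construction of $X$ from stable trees, states our result under the excursion measure, and establishes the Gaussian estimates. That result is proved in Section~\ref{sec:excursion}, and Theorems~\ref{th:sbm} and~\ref{th:ise} are deduced from it in Section~\ref{sec:theorems}. Appendix~\ref{sec:appendix} contains a deterministic lemma on real trees.

\section{Notations and preliminary properties}\label{sec:prelim}

Throughout, we set
\[
 q=\frac{\gamma}{\gamma-1},
\]
so that the threshold is $d=4q$. We denote by $p_v$ the centred Gaussian density on $\R^d$ with covariance $v\,\mathrm{Id}$.

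\subsection{Stable trees and tree-indexed Brownian motion}

\noindent\textbf{Real trees.} Let $(\T,D,\rho)$ be a rooted compact real tree. We write $\seg{y,z}$ for the geodesic from $y$ to $z$, $y\wedge z$ for the most recent common ancestor, $|y|=D(\rho,y)$, and $h(\T)=\max_y|y|$. A leaf is a vertex with no descendant other than itself. The \emph{subtrees above level $a$} are the closures of the connected components of $\{y:|y|>a\}$.

The distance $d_{GH}$ on $\Tb$ is half the infimum of the distortions of the correspondences that pair the roots. The space $\Tb$ is Polish, and trees with finitely many leaves are dense in it \cite{EPW}.

\medskip\noindent\textbf{Stable trees.} Let $\Nb$ be the $\sigma$-finite law of the L\'evy tree with branching mechanism $\lambda^\gamma$. We use the following facts from \cite{DL02} and \cite[Section~4]{DL05}.
\begin{enumerate}[(T1)]
\item We have $\Nb(h>a)<\infty$ for $a>0$. The tree carries local times $\ell^a$ on its level sets, which are measurable functions of $\T$, and the mass measure is $m=\int_0^\infty\ell^a\,\dd a$. The measure $m$ is finite, has full support and charges no segment. The set $\T\setminus\{\rho\}$ is connected, and $\Nb(1-e^{-\lambda m(\T)})=\lambda^{1/\gamma}$.
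\item \emph{Scaling.} Multiplying distances by $r$ and masses by $r^q$ maps $\Nb$ to $r^{1/(\gamma-1)}\Nb$.
\item \emph{Branching property.} Given the tree below level $a$, the subtrees above $a$ and their roots form a Poisson measure with intensity $\ell^a(\dd y)\Nb(\dd\T')$.
\item \emph{Ancestral line decomposition.} The measure $\Nb(\dd\T)\ell^a(\dd\sigma)$ is a probability. Under it, let $\T_j$ be the closures of the components of $\T\setminus\seg{\rho,\sigma}$, attached at heights $t_j$. Then, for measurable $\Phi\geq0$,
\begin{equation}\label{eq:palm}
 \Nb\int\ell^a(\dd\sigma)\,e^{-\sum_j\Phi(t_j,\T_j)}
 =\exp\Bigl(-\gamma\int_0^a\Nb\bigl(1-e^{-\Phi(t,\cdot)}\bigr)^{\gamma-1}\dd t\Bigr).
\end{equation}
The restriction of $m$ to $\T_j$ is the mass measure of $\T_j$.
\end{enumerate}

\noindent\textbf{Spatial trees.} Given $\T$, let $Q_\T$ be the law of the centred Gaussian process $(W_y)_{y\in\T}$ in $\R^d$ with covariance $|y\wedge z|\,\mathrm{Id}$. It is continuous for $\Nb$-a.e.\ $\T$. Put $\N_0=\Nb(\dd\T)Q_\T(\dd W)$, and let $\N_x$ be its translate by $x$. If $(\T_i,W^i)$ are the atoms of a Poisson measure with intensity $\int\mu(\dd x)\N_x$, then
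\begin{equation}\label{eq:poisson}
 X_0=\mu,\qquad X_t=\sum_iW^i_\star\ell^t_i\quad(t>0),
\end{equation}
defines a process with law $\Pb_\mu$ \cite[Proposition~6.1]{DL05}. Its extinction time is $\zeta=\max_ih(\T_i)$.

Spatial trees are equipped with their mass measure and are considered up to isomorphism. When regular conditional laws are needed, we realise them through their contour functions, which live in a Polish space. Under $\N_0$ we set $\I=W_\star m$ and $\Rg=W(\T)=\supp\I$. The law of $\I$ is $\sigma$-finite, because $\N_0(m(\T)>\eps)<\infty$. Hence there is a probability kernel $\kappa(\I,\dd\T)$ giving the conditional law of $\T\in\Tb$ given $\I$. Both theorems will follow from the next statement and its proof.

\begin{proposition}\label{prop:main}
\begin{enumerate}[(a)]
\item If $d\geq4q$, there is a set of full $\N_0$-measure on which $\Rg$ determines $(\T,W)$.
\item If $d<4q$, then $\N_0$-a.e.\ the measure $\kappa(\I,\cdot)$ has support $\Tb$, and its image under $h$ has no atom.
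\end{enumerate}
\end{proposition}

\subsection{Marked trees}

A \emph{marked tree} is a triple $\xi=(\T,\sigma,W)$, where $(\T,W)$ is a spatial tree with $W_\rho=0$ and $\sigma\in\T$. Its length is $|\xi|=|\sigma|$, its endpoint is $e(\xi)=W_\sigma$, and $\I(\xi)$ is its occupation measure. We consider three operations.
\begin{itemize}
\item The \emph{concatenation} $\xi_1\circ\xi_2$ is obtained by gluing the root of $\xi_2$ to the mark of $\xi_1$, translating the positions in $\xi_2$ by $e(\xi_1)$, and keeping the mark of $\xi_2$.
\item The \emph{reversal} of $\xi$ exchanges the root and the mark, and replaces $W$ by $W-W_\sigma$.
\item The \emph{scaling} by $r$ multiplies distances by $r$, masses by $r^q$ and positions by $\sqrt r$.
\end{itemize}
Note that
\begin{equation}\label{eq:additive}
 e(\xi_1\circ\xi_2)=e(\xi_1)+e(\xi_2),\qquad
 \I(\xi_1\circ\xi_2)=\I(\xi_1)+\I(\xi_2)\bigl(\,\cdot-e(\xi_1)\bigr).
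\end{equation}
For $a>0$ and $n\geq1$, define
\[
 \Pi_a=\Nb(\dd\T)\,\ell^a(\dd\sigma)\,Q_\T(\dd W),\qquad
 \Pi=\int_0^\infty\Pi_a\,\dd a,\qquad
 P_n=\int_0^\infty ne^{-na}\,\Pi_a\,\dd a .
\]
Thus $\Pi=\N_0(\dd\T\,\dd W)\,m(\dd\sigma)$, and $P_n$ is a probability equivalent to $\Pi$.

\begin{lemma}\label{lem:concat}
The concatenation of independent marked trees with laws $\Pi_a$ and $\Pi_b$ has law $\Pi_{a+b}$. Reversal preserves $\Pi_a$, and scaling by $r$ maps $\Pi_a$ to $\Pi_{ra}$.

Consequently, scaling by $1/n$ maps $P_1$ to $P_n$. Moreover, if $\xi_1,\xi_2,\dots$ are independent with law $P_n$, and $G_n$ is an independent geometric variable on $\{1,2,\dots\}$ with mean $n$, then $\xi_1\circ\dots\circ\xi_{G_n}$ has law $P_1$.
\end{lemma}

\begin{proof}
The marked measured tree is obtained by attaching each $\T_j$ to $[0,a]$ at $t_j$. By \eqref{eq:palm}, the point measure $\sum_j\delta_{(t_j,\T_j)}$ has independent and stationary increments in $t$, and its law is invariant under $t\mapsto a-t$. The scaling rule follows from \eqref{eq:palm} and (T2). Given the trees, each operation maps tree-indexed Brownian motions to a tree-indexed Brownian motion. Finally, a sum of $G_n$ independent exponential variables of rate $n$ is exponential of rate one.
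\end{proof}

The next lemma provides the control on the mass that we need.

\begin{lemma}\label{lem:potential}
If $0<s<q$, then $\Nb$-a.e.\ we have $\int D(\sigma,y)^{-s}\,m(\dd y)<\infty$ for $m$-a.e.\ $\sigma$.
\end{lemma}

\begin{proof}
Under $\Pi_a$, the integral is at most $U=\sum_j(a-t_j)^{-s}m(\T_j)$. By \eqref{eq:palm} and (T1),
\[
 \Pi_a\bigl(e^{-\lambda U}\bigr)=\exp\Bigl(-\gamma\lambda^{1/q}\int_0^ar^{-s/q}\,\dd r\Bigr).
\]
This tends to $1$ as $\lambda\to0$, so $U<\infty$ a.s. Now integrate over $a$.
\end{proof}

\subsection{Local nondeterminism and forced double points}

In this subsection $\T$ is a fixed tree on which $W$ is continuous, and $B$ is the first coordinate of $W$. The following is the local nondeterminism property of \cite[Lemma~2.1]{BM}. We include a short proof, which gives a convenient constant.

\begin{lemma}\label{lem:lnd}
Let $y,y_1,\dots,y_k\in\T$ and $y_0=\rho$. Then
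\[
 \Var(B_y\mid B_{y_1},\dots,B_{y_k})\geq\frac1{k+1}\min_{0\leq i\leq k}D(y,y_i).
\]
\end{lemma}

\begin{proof}
Let $r$ be the minimum, which we may assume positive. Let $\lambda$ be the length measure on $\bigcup_{i=0}^k\seg{y,y_i}$. The function $f(z)=(1-D(y,z)/r)_+$ equals $1$ at $y$ and vanishes at $y_0,\dots,y_k$. Its derivative $f'$, taken in the direction away from the root, satisfies $\int f'^2\,\dd\lambda\leq(k+1)/r$.

For real numbers $a_i$, put $g=\mathbf 1_{\seg{\rho,y}}-\sum_{i\geq1}a_i\mathbf 1_{\seg{\rho,y_i}}$. Then
\[
 \Var\Bigl(B_y-\sum_{i\geq1}a_iB_{y_i}\Bigr)=\int g^2\,\dd\lambda,
 \qquad\int gf'\,\dd\lambda=1 .
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For $x\neq x'$ in $\T$, let $Z=W_x-W_{x'}$. We can write $W=W^\circ+\varphi Z$, where $W^\circ$ is independent of $Z$ and $\varphi(y)=\Cov(B_y,B_x-B_{x'})/D(x,x')$ is continuous. Define a finite measure on $C(\T,\R^d)$ by
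\[
 Q_\T^{x,x'}=p_{D(x,x')}(0)\cdot\mathrm{Law}(W^\circ).
\]
It is carried by $\{W_x=W_{x'}\}$. For bounded continuous $F$,
\begin{equation}\label{eq:pin}
 Q_\T\bigl(F(W)p_\eps(Z)\bigr)=\int p_\eps(z)\,p_{D(x,x')}(z)\,\E F(W^\circ+\varphi z)\,\dd z
 \ \xrightarrow[\eps\to0]{}\ Q_\T^{x,x'}(F).
\end{equation}
Each $Q_\T^{x,x'}$ is singular with respect to $Q_\T$, but suitable mixtures are absolutely continuous.

\begin{lemma}\label{lem:ac}
Let $\nu,\nu'$ be finite measures on $\T$ such that $\supp\nu$, $\supp\nu'$ and $\{\rho\}$ are pairwise disjoint. Assume that $\iint D^{-d/4}\,\dd\nu\,\dd\nu$ and $\iint D^{-d/4}\,\dd\nu'\,\dd\nu'$ are finite. Then
\[
 M:=\iint Q_\T^{x,x'}\,\nu(\dd x)\,\nu'(\dd x')\ \ll\ Q_\T .
\]
\end{lemma}

\begin{proof}
Let $r>0$ be a lower bound for the mutual distances of the three compact sets, and put
\[
 L_\eps=\iint p_\eps(W_x-W_{x'})\,\nu(\dd x)\,\nu'(\dd x').
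\]
Take $x,y\in\supp\nu$ and $x',y'\in\supp\nu'$, and let $\Sigma$ be the covariance matrix of $(B_x-B_{x'},B_y-B_{y'})$. Conditioning on more variables can only reduce a variance, so Lemma~\ref{lem:lnd} gives
\[
 \det\Sigma\geq D(x,x')\,\Var(B_y\mid B_x,B_{x'},B_{y'})\geq\frac r4\min\{r,D(x,y)\}.
\]
The same bound holds with $D(x',y')$ in place of $D(x,y)$. Hence
\begin{align*}
 Q_\T\bigl(p_\eps(W_x-W_{x'})\,p_\eps(W_y-W_{y'})\bigr)
 &=(2\pi)^{-d}\det(\Sigma+\eps\,\mathrm{Id})^{-d/2}\\
 &\leq C_r\bigl(1+D(x,y)^{-d/4}D(x',y')^{-d/4}\bigr).
\end{align*}
By assumption, $L_\eps$ is therefore bounded in $L^2(Q_\T)$, by some constant $C$.

The left side of \eqref{eq:pin} is at most $p_r(0)\|F\|_\infty$ in absolute value. Dominated convergence now yields
\[
 |M(F)|=\lim_{\eps\to0}|Q_\T(FL_\eps)|\leq C\|F\|_{L^2(Q_\T)}
\]
for all bounded continuous $F$. Thus $M$ has a density in $L^2(Q_\T)$.
\end{proof}

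\section{Proof of Proposition~\ref{prop:main}: reconstruction under the measure $\N_0$}\label{sec:excursion}

\subsection{Reconstruction in high dimension}

In this subsection $d\geq4q$. We rely on the following classical results.
\begin{enumerate}[(P1)]
\item $\N_0(\sup|W|>r)<\infty$ for $r>0$. For compact $K\subset\R^d$, the function $x\mapsto\N_x(\Rg\cap K\neq\emptyset)$ solves $\frac12\Delta u=u^\gamma$ outside $K$. It vanishes there if the Bessel capacity $C_{2,q}(K)$ is zero \cite{Dy,BaPi}.
\item If $d>2q$ and the Hausdorff measure $\mathcal H^{d-2q}(K)$ is finite, then $C_{2,q}(K)=0$ \cite[Theorem~5.1.9]{AH}.
\end{enumerate}

\begin{lemma}\label{lem:polar}
For $\N_0$-a.e.\ spatial tree, with range $\Rg$, and for every $x\in\R^d$, the range of $\N_x$-a.e.\ spatial tree does not meet $\Rg\setminus\{x\}$.
\end{lemma}

\begin{proof}
Let $u(x)=\N_x(\Rg\cap\bar B(0,1)\neq\emptyset)$. By (P1), $u$ is subharmonic on $\{|x|>1\}$ and tends to $0$ at infinity. So $u(x)\leq C|x|^{2-d}$ for $|x|\geq2$. By scaling,
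\[
 \N_0\bigl(\Rg\cap\bar B(z,\eps)\neq\emptyset\bigr)=\eps^{-2/(\gamma-1)}u(z/\eps)\leq C\eps^{d-2q}|z|^{2-d},\qquad|z|\geq2\eps .
\]
Let $A_k=\{1/k\leq|z|\leq k\}$. For small $\eps$, the number of cubes of an $\eps$-grid that meet $\Rg\cap A_k$ has $\N_0$-integral at most $C_k\eps^{-2q}$. Fatou's lemma gives $\mathcal H^{2q}(\Rg\cap A_k)<\infty$ for all $k$, $\N_0$-a.e.

Since $d-2q\geq2q$, the set $\Rg\setminus\{x\}$ is then, for every $x$, a countable union of compact sets of finite $\mathcal H^{d-2q}$-measure. We conclude by (P2) and (P1).
\end{proof}

For a vertex $y$, follow the first coordinate of $W$ from $\rho$ to $y$. Let $n_k(y)$ be the number of successive displacements of size $2^{-k}$ that it completes. Call a spatial tree with $W_\rho=0$ \emph{regular} if $W$ is injective and
\begin{equation}\label{eq:count}
 \lim_{k\to\infty}4^{-k}n_k(y)=|y|\qquad\text{for every vertex $y$ that is not a leaf.}
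\end{equation}

\begin{lemma}\label{lem:regular}
The spatial tree is regular $\N_0$-a.e. Two regular spatial trees with the same range are isomorphic.
\end{lemma}

\begin{proof}
Given $\T$, choose a dense sequence $(y_i)$. Every vertex that is not a leaf lies on some $\seg{\rho,y_i}$, and along this segment $W$ is a Brownian motion. The times between successive displacements are i.i.d., with mean $4^{-k}$ and variance $C16^{-k}$. Chebyshev's inequality, the Borel--Cantelli lemma and monotonicity then give \eqref{eq:count} along the whole segment. In particular, $W$ is constant on no non-degenerate segment.

We turn to injectivity. Fix a level $a>0$. Given the spatial tree below $a$, the spatial subtrees above $a$ are Poisson with intensity $\int\ell^a(\dd y)\N_{W_y}$. By the Mecke formula and Lemma~\ref{lem:polar}, $\N_0$-a.e.\ the following holds for all rational $a$: the range of each subtree above $a$ meets the range of the rest of the tree only at the position of its own root.

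Suppose that $W_y=W_z$, with $y\neq z$ and $|y|\leq|z|$. Then $|y\wedge z|<|z|$. For rational $a\in(|y\wedge z|,|z|)$, the subtree above $a$ that contains $z$ does not contain $y$. Its root, which is the ancestor of $z$ at level $a$, therefore has position $W_z$. By continuity $W$ is constant on $\seg{y\wedge z,z}$, a contradiction.

Finally, let $(\T,W)$ and $(\bar\T,\bar W)$ be regular with the same range. Then $\bar W^{-1}\circ W$ is a homeomorphism that preserves the root. Hence it preserves segments, leaves and the operation $\wedge$. The number $n_k(y)$ depends only on the oriented arc $W(\seg{\rho,y})$. By \eqref{eq:count} and continuity, the homeomorphism preserves heights. As $D(y,z)=|y|+|z|-2|y\wedge z|$, it is an isometry.
\end{proof}

This proves Proposition~\ref{prop:main}(a).

\subsection{An exchangeable pair in low dimension}

From now until the end of the section, $d<4q$. The following lemma is the main step.

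\begin{lemma}\label{lem:pair}
There exist a constant $K$ and a pair $(\xi,\xi')$ of random marked trees such that:
\begin{enumerate}[(i)]
\item $(\xi,\xi')$ and $(\xi',\xi)$ have the same law, and $\xi$ has law $P_1$;
\item a.s., $\I(\xi)=\I(\xi')$ and $e(\xi)=e(\xi')$;
\item $\Pb(|\xi|\neq|\xi'|)>0$;
\item a.s., either $\xi=\xi'$ or both trees have diameter at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two trees that touch at two points.} Consider the $\sigma$-finite measure
\[
 \Lambda=\Nb(\dd\T_1)\,m_1(\dd\eta)\,m_1(\dd x)\ \Nb(\dd\T_2)\,m_2(\dd x')\,m_2(\dd\sigma).
\]
Let $W^1$ and $W^2$ be independent Brownian motions indexed by $\T_1$ and $\T_2$, started from $0$ at the roots $\rho_1$ and $\rho_2$. Put
\[
 \xi=(\T_1,\eta,W^1)\circ(\T_2,\sigma,W^2)=:(\T,\sigma,W).
\]
The pair $(W^1,W^2)$ and the process $W$ determine each other, $W$ has law $Q_\T$, and
\[
 Z:=W_x-W_{x'}=W^1_x-W^1_\eta-W^2_{x'} .
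\]
Define $\Lambda^*=\Lambda\otimes Q_\T^{x,x'}$. This measure is $\sigma$-finite and non-zero, and it is carried by $\{Z=0\}$. Under it, $\rho_2$ has the same position as $\eta$, and $x'$ has the same position as $x$.

\smallskip
\emph{Step 2: the exchange.} Let $\iota$ be the following involution. In the first tree, swap $\eta$ and $x$. In the second, swap $\rho_2$ and $x'$, replace $W^2$ by $W^2-W^2_{x'}$, and keep $\sigma$.

The first swap clearly preserves the law of the first tree with its two marks. The second is the reversal of $(\T_2,x',W^2)$. It preserves $\Pi$ by Lemma~\ref{lem:concat}, and it leaves unchanged the measure $m_2$ from which $\sigma$ is drawn. So $\iota$ preserves $\Lambda\otimes Q_{\T_1}\otimes Q_{\T_2}$. For fixed trees and marks, $\iota$ is linear and continuous in $(W^1,W^2)$, and it changes $Z$ into $-Z$. Since $p_\eps$ is even, \eqref{eq:pin} shows that $\iota$ preserves $\Lambda^*$.

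Let $\xi'$ be the marked tree built from the image under $\iota$. In $\xi'$, the two trees are glued by identifying $x'$ with $x$, instead of $\rho_2$ with $\eta$. The vertices of $\T_1$ have the same positions in $\xi$ and $\xi'$. A vertex $y\in\T_2$ has position
\[
 W^1_\eta+W^2_y\ \text{ in }\xi,\qquad W^1_x+W^2_y-W^2_{x'}\ \text{ in }\xi',
\]
and the difference is $Z=0$. Hence $\I(\xi)=\I(\xi')$ and $e(\xi)=e(\xi')$, $\Lambda^*$-a.e. On the other hand,
\[
 |\xi|=|\eta|+D_2(\rho_2,\sigma),\qquad|\xi'|=|x|+D_2(x',\sigma).
\]
The measure $m_1=\int\ell_1^a\,\dd a$ charges no level set. Integrating first over $\eta$, we get $|\xi|\neq|\xi'|$, $\Lambda^*$-a.e.

\smallskip
\emph{Step 3: absolute continuity.} Fix $(\T_1,\eta,\T_2,\sigma)$. For $k\geq1$, let $\nu_k$ and $\nu_k'$ be the restrictions of $m_1$ and $m_2$ to the sets
\begin{gather*}
 \Bigl\{x\in\T_1:\ |x|\geq\tfrac1k,\ D_1(x,\eta)\geq\tfrac1k,\ \int D_1(x,y)^{-d/4}m_1(\dd y)\leq k\Bigr\},\\
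 \Bigl\{x'\in\T_2:\ D_2(\rho_2,x')\geq\tfrac1k,\ \int D_2(x',y)^{-d/4}m_2(\dd y)\leq k\Bigr\}.
\end{gather*}
Viewed as measures on $\T$, they satisfy the assumptions of Lemma~\ref{lem:ac}. Since $d/4<q$, Lemma~\ref{lem:potential} shows that they increase to $m_1$ and $m_2$, for almost every choice of the trees. By monotone convergence,
\[
 \iint Q_\T^{x,x'}\,m_1(\dd x)\,m_2(\dd x')\ll Q_\T .
\]
Thus the image of $\Lambda^*$ under $\xi$ is absolutely continuous with respect to the image of $\Pi\otimes\Pi$ under concatenation. By Lemma~\ref{lem:concat}, the latter is $\int_0^\infty a\,\Pi_a\,\dd a$, which is equivalent to $P_1$.

\smallskip
\emph{Step 4: normalisation.} Choose a set $E$ with $0<\Lambda^*(E)<\infty$, and let $\Gamma^\circ$ be the image under $(\xi,\xi')$ of the restriction of $\Lambda^*$ to $E\cup\iota E$. It is finite, non-zero and symmetric. By Step~3, its marginal has a density $g$ with respect to $P_1$.

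Restrict $\Gamma^\circ$ to the set where $g(\xi)$, $g(\xi')$ and both diameters are at most $K$, with $K$ so large that the restriction is non-zero. Dividing by $K$, we obtain a symmetric measure $\Gamma$ whose marginal $\Gamma_1$ satisfies $\Gamma_1\leq P_1$. Add to $\Gamma$ the image of $P_1-\Gamma_1$ under $\xi\mapsto(\xi,\xi)$. The result is a probability measure with properties (i)--(iv).
\end{proof}

We will use the pair as follows. For $n\geq1$, let $(\xi_i,\xi_i')_{i\geq1}$ be independent copies of $(\xi,\xi')$, scaled by $1/n$, and let $G_n$ be as in Lemma~\ref{lem:concat}. Then $\xi_1\circ\dots\circ\xi_{G_n}$ has law $P_1$. By (ii) and \eqref{eq:additive},
\begin{equation}\label{eq:invariance}
 \text{replacing any of the $\xi_i$ by $\xi_i'$ does not change }\I(\xi_1\circ\dots\circ\xi_{G_n}).
\end{equation}

\subsection{Support and atoms of the conditional law}

For $\T\in\Tb$, $\sigma\in\T$ and $\theta>0$, let $\T^{\sigma,\theta}$ be the tree obtained by multiplying lengths along $\seg{\rho,\sigma}$ by $\theta$. Its metric is
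\begin{equation}\label{eq:stretch}
 D^{\sigma,\theta}(y,z)=D(y,z)+\frac{\theta-1}{2}\bigl|D(\rho,y)-D(\sigma,y)-D(\rho,z)+D(\sigma,z)\bigr| .
\end{equation}
Let $S(\I)\subset\Tb$ be the support of $\kappa(\I,\cdot)$. We have $\T\in S(\I)$, $\N_0$-a.e. Hence this also holds a.s.\ for every random marked tree whose law is absolutely continuous with respect to $P_1$.

With the pair of Lemma~\ref{lem:pair}, set
\[
 c=\E\bigl[(|\xi'|-|\xi|)_+\bigr]=\E\bigl[(|\xi|-|\xi'|)_+\bigr].
\]
By (iii), and because $\E|\xi|=1$ and $|\xi'|>0$, we have $0<c<1$.

\begin{lemma}\label{lem:stretch}
For each $\theta\in[1-c,1+c]$, we have $\T^{\sigma,\theta}\in S(\I)$, $P_1$-a.s.
\end{lemma}

\begin{proof}
We treat $\theta=1+pc$ with $p\in[0,1]$. For $\theta=1-pc$, reverse the inequality in the selection rule below.

Let $U_i$ be independent uniform variables on $[0,1]$. Put $\tilde\xi_i=\xi_i'$ if $|\xi_i'|>|\xi_i|$ and $U_i\leq p$, and put $\tilde\xi_i=\xi_i$ otherwise. Write
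\[
 (\T,\sigma,W)=\xi_1\circ\dots\circ\xi_{G_n},\qquad
 (\tilde\T,\tilde\sigma,\tilde W)=\tilde\xi_1\circ\dots\circ\tilde\xi_{G_n}.
\]
By \eqref{eq:invariance}, the two have the same occupation measure $\I$. The $\tilde\xi_i$ are i.i.d., independent of $G_n$, and their law is at most $2P_n$. So the law of the second concatenation is absolutely continuous with respect to $P_1$, and
\begin{equation}\label{eq:insupport}
 \tilde\T\in S(\I)\quad\text{a.s.}
\end{equation}

We now compare $\tilde\T$ with $\T^{\sigma,\theta}$. Set
\[
 \Delta_n=\max_{j\leq G_n}\Bigl|\sum_{i\leq j}\bigl(|\tilde\xi_i|-\theta|\xi_i|\bigr)\Bigr|,\qquad
 \beta_n=\frac{2K}{n}+\max_{i\leq G_n}|\xi_i| .
\]
The variables $n(|\tilde\xi_i|-\theta|\xi_i|)$ are i.i.d., centred and square integrable, and their law does not depend on $n$. Since $G_n/n$ is tight, Kolmogorov's maximal inequality gives $\Delta_n\to0$ in probability. Also $\beta_n\to0$ in probability, as the $|\xi_i|$ are exponential of rate $n$.

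Define a correspondence piece by piece. If $\tilde\xi_i=\xi_i$, pair each vertex of the $i$th piece with itself. Otherwise, pair every vertex of $\xi_i$ with every vertex of $\tilde\xi_i$. In both cases the roots of the pieces are paired, and so are their marks.

Within one piece the distortion is at most $\beta_n$. In the first case this is because stretching changes distances by at most $|\xi_i|$. In the second, both diameters are at most $2K/n$ by (iv). A geodesic between two different pieces consists of a part in each of them and of the segments from root to mark of the pieces in between. Hence the total distortion is at most $2\beta_n+2\Delta_n$. With \eqref{eq:insupport}, this gives
\[
 d_{GH}\bigl(\T^{\sigma,\theta},S(\I)\bigr)\leq\beta_n+\Delta_n .
\]
The law of the left side does not depend on $n$, since $(\T,\sigma,W)$ has law $P_1$. Therefore the left side vanishes a.s., and we conclude because $S(\I)$ is closed.
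\end{proof}

\begin{lemma}\label{lem:support}
$\N_0$-a.e., $S(\I)=\Tb$.
\end{lemma}

\begin{proof}
By \eqref{eq:stretch}, the tree $\T^{\sigma,\theta}$ depends continuously on $(\sigma,\theta)$. Apply Lemma~\ref{lem:stretch} to rational $\theta$, and recall that $m$ has full support. We find that $\N_0$-a.e.\ $\T$ belongs to
\[
 F(\I)=\bigl\{\T'\in\Tb:\ \T'^{\,\sigma,\theta}\in S(\I)\text{ for all }\sigma\in\T',\ \theta\in[1-c,1+c]\bigr\}.
\]
This set is closed. Indeed, by \eqref{eq:stretch}, a correspondence of distortion $\delta$ that pairs the roots and pairs $\sigma$ with $\bar\sigma$ has distortion at most $3\delta$ after both trees are stretched. For almost every $\I$, the set $F(\I)$ has full $\kappa(\I,\cdot)$-measure, and so it contains $S(\I)$. In other words, $S(\I)$ is stable under stretching by factors in $[1-c,1+c]$.

By (T1), $\Nb$-a.e.\ tree is not a segment. By (T3), the same is true of all subtrees above rational levels. Thus, $\N_0$-a.e., every vertex of $\T$ that is not a leaf has two descendants neither of which is an ancestor of the other. Since $\T\in S(\I)$, Lemma~\ref{lem:app} applies and gives $S(\I)=\Tb$.
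\end{proof}

\begin{lemma}\label{lem:atoms}
$\N_0$-a.e., the image of $\kappa(\I,\cdot)$ under $h$ has no atom.
\end{lemma}

\begin{proof}
A heaviest atom can be selected measurably, whenever one exists. So it is enough to prove that $P_1(h(\T)=A(\I))=0$ for every measurable real function $A$.

Toss independent fair coins to choose $\hat\xi_i$ between $\xi_i$ and $\xi_i'$. By Lemma~\ref{lem:pair}(i), the $\hat\xi_i$ are i.i.d.\ with law $P_n$. Hence $\hat\xi=\hat\xi_1\circ\dots\circ\hat\xi_{G_n}$ has law $P_1$. By \eqref{eq:invariance}, its occupation measure $\I$ does not depend on the coins.

Fix $k\geq1$, and let
\[
 E_n=\bigl\{G_n>k,\ h(\hat\xi)>h(\hat\xi_1\circ\dots\circ\hat\xi_k)\bigr\}.
\]
The height of the first $k$ pieces is of order $1/n$ in probability, while $h(\hat\xi)$ has a fixed law on $(0,\infty)$. So $\Pb(E_n)\to1$. On $E_n$,
\[
 h(\hat\xi)=\sum_{i\leq k}|\hat\xi_i|+h(\hat\xi_{k+1}\circ\dots\circ\hat\xi_{G_n}).
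\]
Condition on everything except the first $k$ coins. This fixes the last term and $A(\I)$. The sum becomes a constant plus $\sum_{i\leq k}\pm\frac12(|\xi_i'|-|\xi_i|)$, with independent fair signs.

Let $J$ be the number of non-zero terms in this sum. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Er}, the sum takes any given value with conditional probability at most $2^{-J}\binom{J}{\lfloor J/2\rfloor}\leq(1+J)^{-1/2}$. Therefore
\[
 P_1\bigl(h(\T)=A(\I)\bigr)\leq\Pb(E_n^c)+\E\bigl[(1+J)^{-1/2}\bigr].
\]
Here $J$ is binomial with parameters $k$ and $\Pb(|\xi|\neq|\xi'|)>0$. Let $n\to\infty$, and then $k\to\infty$.
\end{proof}

Lemmas~\ref{lem:support} and~\ref{lem:atoms} prove Proposition~\ref{prop:main}(b).

\section{Proof of Theorems~\ref{th:sbm} and~\ref{th:ise}: super-Brownian motion and ISE}\label{sec:theorems}

\begin{proof}[Proof of Theorem~\ref{th:sbm}]
We use the representation \eqref{eq:poisson}.

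(a) Glue the trees $\T_i$ at their roots. For each $\eps>0$, only finitely many of them have height larger than $\eps$ or leave $B(0,\eps)$. So we obtain a compact spatial tree with continuous positions, whose range is $\Rg$. By Lemma~\ref{lem:polar} and the Mecke formula, the ranges of distinct $\T_i$ meet only at $0$. By Lemma~\ref{lem:regular}, the glued tree is therefore a.s.\ regular, and its conditional law given $\Rg$ is a.s.\ carried by a single isomorphism class.

Removing the root recovers the spatial trees $(\T_i,W^i)$ as the connected components. Their local times are functions of their metrics, so they determine $X$. The conditional law of $X$ given $\Rg$ is thus a.s.\ a Dirac mass.

(b) Let $x_i$ be the starting point of $W^i$, and let $\I_i$ be the occupation measure of $W^i-x_i$. Number the trees by decreasing mass, and let $\mathcal G$ be generated by $(x_i,\I_i)_{i\geq1}$. The measure $\I$ is $\mathcal G$-measurable. By the marking theorem, given $\mathcal G$ the trees $\T_i$ are independent with laws $\kappa(\I_i,\cdot)$. Almost surely, Proposition~\ref{prop:main}(b) applies to all of these laws.

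For any measurable function $A$,
\[
 \Pb_\mu\bigl(\zeta=A(\I)\bigr)\leq\sum_i\Pb_\mu\bigl(h(\T_i)=A(\I)\bigr)=0,
\]
as we see by conditioning on $\mathcal G$. So the conditional law of $\zeta$ given $\I$ has no atom. Next, for $0<u<v$,
\[
 \Pb_\mu\bigl(\zeta\in(u,v)\mid\mathcal G\bigr)\geq\kappa\bigl(\I_1,\{u<h<v\}\bigr)\prod_{i\geq2}\bigl(1-\kappa(\I_i,\{h\geq u\})\bigr).
\]
Each factor is positive, because $h$ is continuous and the kernels have full support. Moreover, $\sum_i\kappa(\I_i,\{h\geq u\})$ has finite mean $\mu(\R^d)\Nb(h\geq u)$. The right side is therefore a.s.\ positive, and so is its conditional expectation given $\I$. Taking all rational $u<v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ise}]
Disintegrate $\N_0$ according to the total mass $s=m(\T)$. The resulting probabilities $\N_0^{(s)}$ can be chosen to be images of one another under scaling, and $\N_0^{(1)}$ is the law considered in the theorem.

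For $d\geq4q$, Proposition~\ref{prop:main}(a) shows that $\Rg$ determines $(\T,W)$ under $\N_0^{(s)}$ for almost every $s$. For $d<4q$, note that $s=\I(\R^d)$ is a function of $\I$. Hence $\kappa$ is the conditional law of $\T$ given $\I$ under $\N_0^{(s)}$ for almost every $s$, and Proposition~\ref{prop:main}(b) applies to it. Both conclusions are invariant under scaling, so they hold for $s=1$.
\end{proof}

\appendix
\section{A lemma on sets of trees that are stable under stretching}\label{sec:appendix}

\begin{lemma}\label{lem:app}
Let $c\in(0,1)$, and let $S\subset\Tb$ be closed. Assume that $\T^{\sigma,\theta}\in S$ whenever $\T\in S$, $\sigma\in\T$ and $\theta\in[1-c,1+c]$. Assume also that $S$ contains a tree $\T$, not reduced to a point, in which every vertex that is not a leaf has two descendants neither of which is an ancestor of the other. Then $S=\Tb$.
\end{lemma}

\begin{proof}
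Repeated stretching of the same branch shows that $S$ is stable for every $\theta>0$. Let $\sigma'$ be an ancestor of $\sigma$. Stretching $\seg{\rho,\sigma}$ by $\theta$, and then $\seg{\rho,\sigma'}$ by $1/\theta$, multiplies lengths by $\theta$ on $\seg{\sigma',\sigma}$ only. So $S$ is stable under this operation too.

Fix a tree $\tau$ with finitely many leaves, and $\eps>0$. For some $k$, the tree $\tau$ is obtained by giving non-negative lengths to the edges of the complete binary tree of depth $k$ with an additional edge at the root. By the assumption on $\T$ and induction on $k$, there is a rooted subtree $\T_0\subset\T$ with this binary shape. By compactness, $\T_0$ is contained in a rooted subtree $\T_1$ with finitely many leaves such that every point of $\T$ is within distance $\eps$ of $\T_1$.

Stretching the edges of $\T_1$ one at a time, we can give them arbitrary positive lengths while staying in $S$. Choose the lengths on $\T_0$ close to those that produce $\tau$, and the other lengths close to zero. The new version of $\T_1$ is then within $d_{GH}$-distance $\eps$ of $\tau$. The components of $\T\setminus\T_1$ are unchanged, so the whole tree is within $2\eps$ of $\tau$. Since $S$ is closed and such trees $\tau$ are dense, $S=\Tb$.
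\end{proof}

\end{document}
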